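\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\subp}[1]{\subsubsection*{\bf #1}}

\begin{document}

\title{The optimal exponent in the fractional Helly theorem for separable convexity spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen and Pat\'akov\'a proved that a separable convexity space with bounded Radon number has fractional Helly number at most $d+1$, where $d$ is the dual VC-dimension of its halfspaces. We determine the optimal exponent in this theorem: for every $k>d$, if an $\alpha$-fraction of the $k$-tuples of a finite family of convex sets intersect, then some point lies in an $\alpha^{1/(k-d)+o(1)}$-fraction of the sets. For the convexity induced on any subset of $\R^d$ with finite Helly number, we remove the $o(1)$ and obtain a bound that is tight up to a constant factor. In particular, the B\'ar\'any--Matou\v sek theorem on $(d+1)$-tuples of convex lattice sets holds with a bound linear in $\alpha$, just as for ordinary convex sets.
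\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subp{The fractional Helly theorem}
Call a family of sets \emph{intersecting} if its members have a common point. Suppose that among $n$ convex sets in $\R^d$ there are at least $\alpha\binom{n}{d+1}$ intersecting $(d+1)$-tuples. Katchalski and Liu \cite{KL} showed that there is then an intersecting subfamily of size at least $\beta n$, with $\beta=\beta(\alpha,d)>0$. The best value is $\beta=1-(1-\alpha)^{1/(d+1)}$, by results of Eckhoff \cite{Eck} and Kalai \cite{Kal}. For fixed $d$, this is linear in $\alpha$.

One can ask the same question about $k$-tuples in any set system. The least $k$ for which every $\alpha>0$ yields some $\beta>0$ is the \emph{fractional Helly number} of the system \cite{AKMM}.

\subp{Convex lattice sets}
For $X\subset\R^d$, an \emph{$X$-convex set} is a set $K\cap X$ with $K\subset\R^d$ convex. When $X=\Z^d$ these are the convex lattice sets. Their Helly number is $2^d$ \cite{Doi}, but B\'ar\'any and Matou\v sek \cite{BM} proved that their fractional Helly number is only $d+1$. Averkov and Weismantel \cite{AW} extended this bound to closed sets $X\subset\R^d$ with finite Helly number, and Holmsen and Pat\'akov\'a \cite{HP} extended it to abstract convexity spaces.

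These proofs apply supersaturation to very large complete multipartite hypergraphs, and the resulting $\beta$ is far from linear in $\alpha$. Our aim is to find the true dependence.

\subsection{The main results}

\subp{Convexity spaces}
A \emph{convexity space} $(X,\cC)$ is a nonempty set $X$ with a family $\cC$ of subsets, called convex, that contains $\emptyset$ and $X$ and is closed under intersections and nested unions. Its \emph{Helly number} is at most $h$ if a finite family of convex sets is intersecting whenever all its subfamilies of size at most $h$ are. Its \emph{Radon number} is at most $r$ if any $r$ points can be split into two parts whose convex hulls meet. By Levi's theorem \cite{Levi}, a finite Radon number exceeds the Helly number.

\subp{Separability and dual VC-dimension}
A \emph{halfspace} is a convex set with convex complement. The space is \emph{separable} if every convex set is an intersection of halfspaces. A set system has \emph{dual VC-dimension} at most $d$ if the Venn diagram of any $d+1$ of its members has an empty region.

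\begin{theorem*}[Holmsen--Pat\'akov\'a \cite{HP}]
If a separable convexity space has bounded Radon number and its halfspaces have dual VC-dimension $d$, then its fractional Helly number is at most $d+1$.
\end{theorem*}

Throughout, $k>d\ge1$ and $h\ge2$ are fixed integers, $n\ge k$, and $0<\alpha\le1$. All constants, including implicit ones, depend only on $d,h,k$, and $\log$ is taken to base $2$. We prove the following strengthening.

\begin{theorem}\label{main}
Let $(X,\cC)$ be a separable convexity space with Helly number at most $h$, whose halfspaces have dual VC-dimension at most $d$. A family of $n$ convex sets with at least $\alpha\binom nk$ intersecting $k$-tuples has an intersecting subfamily of size at least $\beta n$, where
\[
\beta=\alpha^{1/(k-d)}\exp\!\big(-c_1(\log\log(4/\alpha))^2\big)
\]
and $c_1=c_1(d,h,k)$.
\end{theorem}

For spaces induced by Euclidean convexity, a different argument eliminates the last factor.

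\begin{theorem}\label{euclid}
Let $X\subset\R^d$ be any set for which the $X$-convex sets have Helly number at most $h$. A family of $n$ $X$-convex sets with at least $\alpha\binom nk$ intersecting $k$-tuples has an intersecting subfamily of size at least $c_2\,\alpha^{1/(k-d)}n$, where $c_2=c_2(d,h,k)>0$.
\end{theorem}

\subsection{Consequences and relations to earlier work}

\subp{Optimality}
Let $k\le t\le s$. In $\R^d$ or $\Z^d$, take the $ds$ hyperplanes $x_i=j$, for $i\in[d]$ and $j\in[s]$, together with $t$ boxes containing $[s]^d$. At least $s^d\binom t{k-d}$ of the $k$-tuples intersect, so $\alpha=\Omega((t/s)^{k-d})$. No point lies in more than $2t$ of the sets. Hence one cannot do better than $\beta=O(\alpha^{1/(k-d)})$.

All these sets belong to box convexity, which is separable, has Helly number $2$, and has halfspaces of dual VC-dimension $d$. Thus the exponent in Theorem~\ref{main} is optimal, and Theorem~\ref{euclid} is optimal up to the constant. We have not been able to decide whether the exponential factor in Theorem~\ref{main} can be replaced by a constant in every separable space.

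\subp{The B\'ar\'any--Matou\v sek theorem}
The set $\Z^j\times\R^{d-j}$ has Helly number $(d-j+1)2^j$; see \cite{AW}. Taking $k=d+1$ in Theorem~\ref{euclid} gives the following.

\begin{corollary}
For convex lattice sets in $\Z^d$, and more generally for $(\Z^j\times\R^{d-j})$-convex sets, the optimal bound in the fractional Helly theorem for $(d+1)$-tuples is $\beta=\Theta_d(\alpha)$.
\end{corollary}

\subp{Fractional Helly and Radon numbers}
By Levi's theorem, Theorem~\ref{main} covers every space in the Holmsen--Pat\'akov\'a theorem. A separable space with Radon number $r$ has halfspaces of dual VC-dimension at most $2^r-1$ (see \cite{HP}), so we obtain $\beta=\alpha^{1+o(1)}$ for $2^r$-tuples. The recent $(p,q)$-theorems of Keller and Smorodinsky \cite{KS} and of Cho, Holmsen, Jung and Liu \cite{CHJL} are stated in terms of an unspecified function $\beta$, and Theorem~\ref{main} supplies one. Unlike the proof in \cite{HP}, ours does not use the general fractional Helly theorem of Holmsen and Lee \cite{HL}.

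\subp{Matou\v sek's theorem}
Matou\v sek \cite{MatVC} used random sampling to prove a fractional Helly theorem for set systems of bounded VC-dimension. This does not apply directly to convex sets, which may be intersections of arbitrarily many halfspaces. We replace the convex sets by intersections of a few halfspaces, chosen locally on finer and finer partitions. Most of the work lies in controlling the cost of these repeated choices.

\section{Proof of the main results}

Fix a family $C_1,\dots,C_n$ as in one of the theorems. Let $t$ be the largest size of an intersecting subfamily, and put $u=n/t$. For each $k$-set $T\subset[n]$ with $\bigcap_{a\in T}C_a\ne\emptyset$, choose a point of this intersection. The chosen points form a multiset $Y$, and we write $T(y)$ for the tuple that gave rise to $y\in Y$. Distinct elements of $Y$ have distinct tuples. We will show that
\begin{equation}\label{goal1}
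|Y|\le t^ku^d\exp\!\big(O((\log\log4u)^2)\big)
\end{equation}
in the setting of Theorem~\ref{main}, and that
\begin{equation}\label{goal2}
|Y|=O(t^ku^d)
\end{equation}
in the setting of Theorem~\ref{euclid}.

Since $|Y|\ge\alpha(tu/k)^k$, the bound \eqref{goal2} gives $1/u=\Omega(\alpha^{1/(k-d)})$, which is Theorem~\ref{euclid}. The bound \eqref{goal1} gives $\alpha\le u^{d-k}\exp(O((\log\log4u)^2))$. This implies $u=O(\alpha^{-2})$, so $\log\log4u=O(\log\log(4/\alpha))$, and Theorem~\ref{main} follows.

Each bound comes from iterating a single proposition. The two propositions are proved in Sections~\ref{sec:round} and~\ref{sec:step}.

\subp{Separable spaces}
A \emph{scheme} $\cS$ on a nonempty $Y_0\subset Y$ consists of a partition $\cP$ of $Y_0$ and, for every $a\in[n]$ and $Z\in\cP$, a finite set $\Gamma(a,Z)$ of halfspaces containing $C_a$. Its \emph{width} is $\max|\Gamma(a,Z)|$. For $y\in Z$ put
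\[
D(y)=\{a\in[n]: y\in\gamma\text{ for all }\gamma\in\Gamma(a,Z)\},
\]
so that $T(y)\subset D(y)$. For $R\subset[n]$, let $\cP[R]$ be the partition obtained by splitting each $Z\in\cP$ according to the Venn diagram of $\bigcup_{a\in R}\Gamma(a,Z)$. The set $D(y)\cap R$ is constant on each part of $\cP[R]$.

For real $m>0$, let $R_m$ contain each $a\in[n]$ independently with probability $1-\exp(-m/n)$. The union of independent copies of $R_m$ and $R_{m'}$ is distributed as $R_{m+m'}$. Define the nondecreasing function
\[
\pi_\cS(m)=\E\,|\cP[R_m]|.
\]
Put $\ell=\log u$ and $\lambda=\ell^3$. We call $\cS$ an \emph{$(m,A)$-scheme} if
\[
\pi_\cS(m)\le Am^d\qquad\text{and}\qquad |D(y)|\le\lambda n/m\quad\text{for all }y\in Y_0.
\]

\begin{prop}\label{round}
In the setting of Theorem~\ref{main}, there is a constant $b\ge1$ such that the following holds for all sufficiently large $u$. Let $m\ge1$ and $q\ge2$ be powers of two with $mq^{b+1}\le u$. Suppose $Y_0$ has an $(m,A)$-scheme of width $w\le\lambda/2$, where $A\le u$. Then some subset of $Y_0$ of size at least $|Y_0|/2$ has a $(qm,\ell^{O(1)}A)$-scheme of width at most $w+O(\ell^2)$.
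\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} (assuming Proposition~\ref{round})]
Since $|Y|\le t^ku^k$, we may assume that $u$ is large. The scheme on $Y$ with one part and no halfspaces is a $(1,1)$-scheme. Apply the proposition repeatedly, each time with the largest admissible $q$, until $m>u/2^{b+1}$.

In each round $q^2\ge2q>(u/m)^{1/(b+1)}$, so $\log(u/m)$ drops by a constant factor. There are thus $O(\log\ell)$ rounds. Throughout, the width is $O(\ell^2\log\ell)\le\lambda/2$ and $A\le\ell^{O(\log\ell)}\le u$, so the proposition remains applicable. We end with an $(m,A)$-scheme $\cS$ on a set $Y_0$, where $m=\Theta(u)$ and $|Y|\le\ell^{O(1)}|Y_0|$.

We finish with the sampling argument of Clarkson and Shor \cite{CS}. Let $R=R_{m/\lambda}$. For each $y\in Y_0$, the event $D(y)\cap R=T(y)$ has probability at least $\exp(-1)\,(m/(2\lambda n))^k$. The elements $y$ for which it occurs lie in distinct parts of $\cP[R]$. Therefore
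\[
|Y_0|\le3\Big(\frac{2\lambda n}{m}\Big)^k\pi_\cS(m)=O(\lambda^kA\,t^ku^d),
\]
which proves \eqref{goal1}.
\end{proof}

\subp{Subsets of Euclidean space}
To prove \eqref{goal2} we cannot afford to lose even a constant factor per round. Chazelle \cite{Cha} avoided such losses in his hierarchical cuttings by counting the vertices of an arrangement inside each cell. We use a substitute for this count that does not depend on any choice of hyperplanes.

Let $K_a\subset\R^d$ be the Euclidean convex hull of $\{y\in Y:a\in T(y)\}$. Then $K_a\cap X\subset C_a$, so each point of $X$ lies in at most $t$ of the $K_a$. Points outside $X$ may lie in many more. For $\Delta\subset\R^d$ define
\[
E(\Delta)=\Big|\Big\{S\in\tbinom{[n]}d:\ \emptyset\ne\bigcap_{a\in S}K_a\subset\Delta\Big\}\Big|.
\]
If $\Delta$ is partitioned into sets $\tau$, then $\sum_\tau E(\tau)\le E(\Delta)$.

From now on a \emph{simplex} is a relatively open simplex of any dimension. We say that $Z\subset Y$ \emph{uses} the indices in $\bigcup_{y\in Z}T(y)$.

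\begin{prop}\label{step}
In the setting of Theorem~\ref{euclid}, there are constants $0<\kappa'\le\kappa\le1/8$ such that the following holds for all sufficiently large real $v$. Put $m=vt$, $r=v^\kappa$ and $s=v^{\kappa'}$. Suppose $Z\subset Y$ lies in a simplex $\Delta$ and uses at most $m$ indices. Then one can discard at most $2|Z|/r^2$ elements of $Z$ and partition $\Delta$ into at most
\[
(\log v)^{O(1)}(rs)^d\Big(\frac1s+\frac{E(\Delta)}{m^d}\Big)
\]
simplices, so that in each simplex the remaining elements of $Z$ use at most $2m/(rs)$ indices.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{euclid} (assuming Proposition~\ref{step})]
Let $c=\kappa'/(2\kappa+2\kappa')$, so that $(rs)^c=\sqrt s$. For $v\ge1$, let $A(v)$ be the least number such that
\[
|Z|\le A(v)\,t^k\Big(\frac{E(\Delta)}{t^d}+v^{d-c}\Big)
\]
whenever $Z\subset Y$ lies in a simplex $\Delta$ and uses at most $vt$ indices. Clearly $A(v)\le v^k$.

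For large $v$, apply the proposition and put $v'=2v/(rs)$, so that $1\le v'\le v/2$. We have $(rs)^d(v')^{d-c}\le2^dv^{d-c}\sqrt s$. Summing over the simplices of the partition gives
\[
\Big(1-\frac2{r^2}\Big)|Z|\le A(v')\,t^k\left[\frac{E(\Delta)}{t^d}+(\log v)^{O(1)}\Big(\frac{v^{d-c}}{\sqrt s}+\frac{\sqrt s}{v^c}\cdot\frac{E(\Delta)}{t^d}\Big)\right].
\]
Since $v\ge(rs)^2$, we have $v^c\ge s$. Hence there are constants $c'>0$ and $v_0$ such that
\[
A(v)\le(1+v^{-c'})A(v')\qquad\text{for }v\ge v_0.
\]
Iterate this until the argument falls below $v_0$. The argument at least halves each time, so the product of the factors $1+v^{-c'}$ is bounded. Thus $A(v)=O(1)$. Now take $Z=Y$, $v=u$, and a simplex $\Delta$ containing $Y$. As $E(\Delta)\le n^d$, we obtain \eqref{goal2}.
\end{proof}

\section{Auxiliary results}

The first lemma is used for both propositions. Separating a convex set from a centerpoint is a step taken from \cite{BM,HP,MY}, and building a weak net from small subsets of a sample goes back to Mustafa and Ray \cite{MR}. Weak nets of polynomial size are known in this setting \cite{CHJL,HL}. We also need a few halfspaces to certify that a set missing the net is small.

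\begin{lemma}\label{net}
Let $(X,\cC)$ have Helly number at most $h$, and let $\cH\subset\cC$ have dual VC-dimension at most $d$. There is a constant $b\ge1$ such that for every nonempty finite multiset $Z$ in $X$ and every $q\ge2$, some $N\subset X$ with $|N|\le q^b$ has the following property. If $C$ is an intersection of members of $\cH$ and $C\cap N=\emptyset$, then there are at most $b\log q$ members of $\cH$ containing $C$ whose intersection contains at most $|Z|/q$ elements of $Z$.
\end{lemma}

\begin{proof}
Let $B\subset X$ be finite and nonempty. Any $h$ subsets of $B$ of size greater than $(1-1/h)|B|$ intersect. So the convex hulls of all such subsets have a common point $x_B$. A convex set that misses $x_B$ contains at most $(1-1/h)|B|$ points of $B$.

We use standard facts about VC-dimension; see \cite[Chapter 10]{MatL} and \cite[Chapter 5]{MatD}. By Assouad's lemma, $\cH$ has VC-dimension less than $2^{d+1}$. By the $\varepsilon$-approximation theorem, every nonempty finite $M'\subset X$ has a nonempty subset $B$ of size at most a constant $s_0$ such that the density of each member of $\cH$ in $B$ is within $1/(2h)$ of its density in $M'$.

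Let $L=\lceil c\log q\rceil$, with $c$ a large constant. The intersections of at most $L$ members of $\cH$ have VC-dimension $O(L^2)$. By the $\varepsilon$-net theorem, some set $M$ of size $O(L^2q^2)$ meets every such intersection that contains more than $|Z|/q$ elements of $Z$. These implicit constants do not depend on $c$, so we can choose $c$ such that $L>2h\ln|M|$ for all $q\ge2$. Put
\[
N=\{x_B: B\subset M,\ 1\le|B|\le s_0\}.
\]
Then $|N|\le q^{O(1)}$.

Suppose $C\cap N=\emptyset$, and let $M'\subset M$ be nonempty. Choose $B\subset M'$ as above. Some $\gamma\in\cH$ contains $C$ and misses $x_B$, and therefore $|\gamma\cap M'|\le(1-\frac1{2h})|M'|$. Start with $M'=M$ and repeatedly replace $M'$ by $\gamma\cap M'$. After at most $L$ steps nothing is left. The intersection of the chosen sets $\gamma$ misses $M$, so it contains at most $|Z|/q$ elements of $Z$.
\end{proof}

The next lemma concerns the setting of Theorem~\ref{main}. Part (i) is the linear algebra proof of the Sauer--Shelah lemma \cite{FP,Smo}. For a random restriction estimate of the same kind as (ii), see \cite[Lemma 3]{Wu}.

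\begin{lemma}\label{alg}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\Gamma$ be a finite set of halfspaces and let $Z\subset Y$. The space of real functions on $Z$ that are constant on the Venn regions of $\Gamma$ is spanned by the products of at most $d$ indicator functions of members of $\Gamma$. In particular, there are at most $(1+|\Gamma|)^d$ nonempty regions.
\item[(ii)] Every scheme satisfies $\pi_\cS(m')\le(m'/m)^d\pi_\cS(m)$ for $m'\ge m>0$.
\item[(iii)] Let $\lambda\ge1$. Suppose $\cS'$ has width at most $\lambda$ and is obtained from $\cS$ by enlarging $\Gamma(a,Z)$ for at most $\lambda n/m$ indices $a$ in each part $Z$. Then $\pi_{\cS'}(m)=O(\lambda^{2d})\,\pi_\cS(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space is spanned by all products of distinct indicators, including the empty product. For any $d+1$ indicators $f_1,\dots,f_{d+1}$, an empty Venn region gives an identity $\prod_{i\in I}f_i\prod_{i\notin I}(1-f_i)=0$. This expresses $f_1\cdots f_{d+1}$ as a linear combination of shorter products. So every product of more than $d$ indicators can be reduced.

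(ii) We can obtain $R_m$ from $R_{m'}$ by keeping each index independently with probability
\[
\frac{1-\exp(-m/n)}{1-\exp(-m'/n)}\ge\frac m{m'}.
\]
Fix $R_{m'}$ and a part $Z$. For the halfspaces belonging to $R_{m'}$, choose a basis consisting of products as in (i). Its size is the number of regions in $Z$. Each basis element needs at most $d$ indices, and these are all kept with probability at least $(m/m')^d$. The surviving elements are linearly independent and constant on the regions defined by $R_m$. Their number is therefore a lower bound for the number of those regions. Sum over $Z$ and take expectations.

(iii) Fix $Z$, let $W$ be the set of indices modified there, and put $\xi=|R_m\cap W|$. By (i), each region defined by $R_m\setminus W$ is split into at most $(1+\lambda\xi)^d$ pieces. The variable $\xi$ is independent of $R_m\setminus W$ and is binomial with mean at most $\lambda$. Hence $\E(1+\lambda\xi)^d=O(\lambda^{2d})$, and the claim follows.
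\end{proof}

The remaining two results are used for Proposition~\ref{step}. A hyperplane \emph{crosses} a simplex if it meets it without containing it. We need the vertex-sensitive cutting lemma; see \cite{Cha} and also \cite{dBS}.

\begin{lemma*}[Cutting lemma]
Let $s,w\ge1$, let $\Gamma$ be a set of at most $sw$ hyperplanes in general position in $\R^d$, and let $\Delta$ be a simplex. If $\dim\Delta=d$, let $V$ be the number of vertices of the arrangement of $\Gamma$ in $\Delta$; otherwise let $V=0$. Then $\Delta$ can be partitioned into $O\big((s^{d-1}+V/w^d)\log^d(2s)\big)$ simplices, each crossed by at most $w$ members of $\Gamma$.
\end{lemma*}

This form is obtained by keeping each hyperplane with probability $\min\{1,c\log(2s)/w\}$, for a large constant $c$, and triangulating the resulting arrangement within $\Delta$. The term $s^{d-1}$ accounts for the vertices on the boundary of $\Delta$, or for all vertices when $\dim\Delta<d$.

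Our last lemma relates vertices of arrangements to the quantity $E(\Delta)$. It says that if convex sets follow a large grid of hyperplanes closely, then some $d$ of them meet, and meet only inside the grid.

\begin{lemma}\label{grid}
There is an integer $p=p(d)$ with the following property. Let $\Delta\subset\R^d$ be convex. For $i\in[d]$ and $\mu\in[p]$, let $g_{i,\mu}$ be a hyperplane and $K_{i,\mu}$ a convex set in $\R^d$. For $e\in[p]^d$, let $\sigma_e\subset\Delta$ be convex and let $x_e\in\sigma_e$. Suppose that for all $e$ and $i$:
\begin{enumerate}
\item[(a)] the hyperplanes $g_{1,e_1},\dots,g_{d,e_d}$ meet in a single point $o_e\in\sigma_e$, and $K_{i,e_i}$ meets $\sigma_e$;
\item[(b)] if $\mu\ne e_i$, then $g_{i,\mu}\cap\sigma_e=\emptyset$ and $x_e\notin K_{i,\mu}$.
\end{enumerate}
Then for some $e$, the set $I_e=\bigcap_{i=1}^dK_{i,e_i}$ is nonempty and contained in $\Delta$.
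\end{lemma}

\begin{proof}
We identify each hyperplane with an affine function defining it.

\emph{Step 1: ordering the grid.} Color each $d$-tuple of pairs $(\{\mu_1<\nu_1\},\dots,\{\mu_d<\nu_d\})$ by the signs of the $2d$ corresponding functions on those of the $2^d$ corresponding sets $\sigma_e$ on which they do not vanish. The product Ramsey theorem \cite{GRS} gives, for large $p$, subsets of any prescribed size $p_0+1$ in the $d$ coordinates on which this coloring is constant. Delete the last index of each subset and renumber. For $e\in[p_0]^d$ and $\mu\ne e_i$, the sign of $g_{i,\mu}$ on $\sigma_e$ now depends only on $i$ and on whether $e_i>\mu$.

The two signs belonging to $i$ are different. Indeed, three points $o_e$ whose indices differ only in coordinate $i$ are distinct and collinear, and the $i$th hyperplane of the middle point separates the other two. After changing signs of functions, we may assume that
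\[
g_{i,\mu}\text{ has the sign of }e_i-\mu\text{ on }\sigma_e\qquad(\mu\ne e_i).
\]

\emph{Step 2: boxes.} For $e,e'\in[p_0]^d$ with $e_i<e_i'$ for all $i$, put
\[
B(e,e')=\{x\in\R^d: g_{i,e_i}(x)>0>g_{i,e_i'}(x)\text{ for all }i\}.
\]
Call a point \emph{high} in direction $i$ if $g_{i,e_i}>0$ and $g_{i,e_i'}\ge0$ there. Call it \emph{low} if $g_{i,e_i}\le0$ and $g_{i,e_i'}<0$ there. A set $W$ \emph{surrounds} the box if it has a point for each of the $2^d$ patterns of high and low directions.

Suppose $W$ surrounds the box, and let $f_i$ be a combination of $g_{i,e_i}$ and $g_{i,e_i'}$ with positive coefficients. For $f=(f_1,\dots,f_d)$, the set $f(W)$ meets every open orthant, so $0$ is an interior point of its convex hull. Thus $f$ is an affine bijection, and its unique zero lies in $\conv W$. Every point of the box is the zero of such a map $f$. Consequently,
\begin{equation}\label{surround}
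W\text{ surrounds }B(e,e')\quad\Longrightarrow\quad B(e,e')\subset\conv W.
\end{equation}

The box is surrounded by its \emph{corners}, the points $o_{e''}$ with $e_i''\in\{e_i,e_i'\}$. Its closure therefore lies in their convex hull. In particular, the box $U=B((1,\dots,1),(p_0,\dots,p_0))$ lies in $\Delta$. It contains $\sigma_e$ whenever $1<e_i<p_0$ for all $i$. Moreover,
\begin{equation}\label{mono}
x\in U,\quad\mu<\nu,\quad g_{i,\nu}(x)\ge0\quad\Longrightarrow\quad g_{i,\mu}(x)>0.
\end{equation}
Indeed, here $\nu<p_0$, and $x$ lies in the closure of the box obtained from $U$ by raising its $i$th lower index to $\nu$. The function $g_{i,\mu}$ is positive at all corners of that box.

Write $B_j(e)$ for the box with lower indices $e_i-j$ and upper indices $e_i+j$.

\emph{Step 3: if $4\le e_i\le p_0-3$ for all $i$, then $I_e$ meets $B_1(e)$.} On $U$ define
\[
\theta_i=\frac{\varphi_i-\varphi_i'}{\varphi_i+\varphi_i'},\qquad\text{where }\varphi_i=\max\{g_{i,e_i-1},0\},\quad\varphi_i'=\max\{-g_{i,e_i+1},0\}.
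\]
The denominator is positive by \eqref{mono}, so $\theta_i$ is continuous. For each $i$, take a multi-affine map
\[
\psi_i:[-1,1]^{[d]\setminus\{i\}}\to K_{i,e_i}\cap U
\]
that sends each vertex $\varepsilon$ of the cube to a point of $K_{i,e_i}\cap\sigma_{e+2\varepsilon}$, where we set $\varepsilon_i=0$. These points exist by (a). By Step 1 and convexity, $|\theta_i\circ\psi_i|<1$ everywhere, and for $j\ne i$ we have $\theta_j(\psi_i(\zeta))=\pm1$ when $\zeta_j=\pm1$.

Consider the $d(d-1)$ functions
\[
\theta_j(\psi_i(\zeta^i))-\theta_j(\psi_j(\zeta^j))\qquad(i\ne j)
\]
of the $d(d-1)$ variables $\zeta^i_j\in[-1,1]$. The function indexed by $(i,j)$ is positive when $\zeta^i_j=1$ and negative when $\zeta^i_j=-1$. By the Poincar\'e--Miranda theorem, the functions have a common zero. (For $d=1$ there is no equation to solve.)

At this zero, the $d$ points $\psi_i(\zeta^i)$ have the same value $\vartheta\in(-1,1)^d$ of $(\theta_1,\dots,\theta_d)$. Hence they lie in $B_1(e)$, and they are common zeros of the functions $(1-\vartheta_j)g_{j,e_j-1}+(1+\vartheta_j)g_{j,e_j+1}$, $j\in[d]$. By Step 2 there is only one common zero. So the points coincide, and they lie in $I_e$.

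\emph{Step 4: some $I_e$ stays inside $\Delta$.} Consider those $e$ whose coordinates are multiples of $8$ not exceeding $p_0-4$. Each such $I_e$ meets $B_1(e)\subset B_3(e)\subset\Delta$. Suppose that none of them is contained in $\Delta$. Then $I_e$ contains a boundary point $z_e$ of $B_3(e)$. This point lies in $U$ and satisfies
\[
g_{j,e_j-3}(z_e)\ge0\ge g_{j,e_j+3}(z_e)\qquad(j\in[d]),
\]
with at least one equality. Color $e$ by one such equality. If $p_0$ is large, there is a monochromatic product $\prod_j\{\mu_j<\nu_j\}$. We may assume that $g_{1,e_1+3}(z_e)=0$ on this product, the other cases being symmetric.

Put $e^*=(\mu_1+2,\mu_2+4,\dots,\mu_d+4)$. For each $e$ in the product with $e_1=\mu_1$, the set $K_{1,\mu_1}$ contains $z_e$ and a point $z_e'\in\sigma_e$. We locate these points relative to $B_1(e^*)$, using \eqref{mono}. In direction $1$, the point $z_e$ is high and $z_e'$ is low. In a direction $j>1$, both are low if $e_j=\mu_j$, and both are high if $e_j=\nu_j$, because $\nu_j-3\ge\mu_j+5$.

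Thus $K_{1,\mu_1}$ surrounds $B_1(e^*)$. By \eqref{surround},
\[
x_{e^*}\in\sigma_{e^*}\subset B_1(e^*)\subset K_{1,\mu_1}.
\]
Since $e_1^*\ne\mu_1$, this contradicts (b).
\end{proof}

\section{Proof of Proposition~\ref{round}}\label{sec:round}

Let $b$ be the constant of Lemma~\ref{net}, applied with $\cH$ the system of halfspaces. Let $\cS$ be the given scheme, with partition $\cP$ and sets $D(y)$. Write $q=2^J$ and $m_j=2^jm$ for $0\le j\le J$. Then $m_J=qm\le u$ and $J\le\ell$. We construct the new scheme at random. In all expectations below, $y$ is an independent uniformly random element of $Y_0$.

\subp{Decomposing the sets $D(y)$}
We use chaining, in the manner familiar from discrepancy theory \cite[Chapter 5]{MatD}. Let $R^1,R^2,\dots$ be independent copies of $R_1$. Put $\cP_i=\cP[R^1\cup\dots\cup R^i]$, and let $Z_i(y)$ be the part of $\cP_i$ containing $y$. With $y'$ uniform in $Z_i(y)$, define
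\[
\delta_i=\tfrac1n\,\E\,|D(y)\triangle D(y')|.
\]
If $R^{i+1}$ meets $D(y)\triangle D(y')$, then $y'\notin Z_{i+1}(y)$. Since $1-\exp(-x)\ge x/2$ on $[0,1]$, we get
\[
\frac{\delta_i}2\le\E\Big(1-\frac{|Z_{i+1}(y)|}{|Z_i(y)|}\Big)\le\E\ln\frac{|Z_i(y)|}{|Z_{i+1}(y)|}.
\]
The right side telescopes, and the average of $|Y_0|/|Z_i(y)|$ over $y$ equals $|\cP_i|$. Jensen's inequality and Lemma~\ref{alg}(ii) give
\[
\sum_{i<2m_J}\delta_i\le2\ln\pi_\cS(2m_J)\le2\ln\big(A(2u)^d\big)=O(\ell).
\]
So for each $j$ we can fix an integer $i_j\in[m_j,2m_j)$ with $\delta_{i_j}=O(\ell/m_j)$. The partitions $\cQ_j=\cP_{i_j}$ become finer as $j$ grows.

In each part of $\cQ_j$ choose a uniformly random representative, independently of the later sets $R^i$. Let $D_j(y)$ be the value of $D$ at the representative of the part containing $y$. Put
\[
W_0(y)=D_0(y),\qquad W_j(y)=D_j(y)\setminus D_{j-1}(y)\quad(1\le j\le J).
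\]
Then $W_j$ is constant on each part of $\cQ_j$, and
\begin{equation}\label{chain}
D(y)\subset\big(D(y)\setminus D_J(y)\big)\cup W_0(y)\cup\dots\cup W_J(y).
\end{equation}
We have $\E|D(y)\triangle D_j(y)|=n\delta_{i_j}=O(\ell n/m_j)$. Hence $\E|W_j(y)|=O(\ell n/m_j)$ for $j\ge1$.

Call a part of $\cQ_j$ \emph{light} if $|W_j|\le\lambda n/m_j$ on it, and call $y$ light if all its $J+1$ parts are light. Every part of $\cQ_0$ is light by hypothesis. By Markov's inequality, $y$ fails to be light with probability $O(J\ell/\lambda)=O(1/\ell)$.

\subp{Adding halfspaces}
For each $j$ and each light part $Z$ of $\cQ_j$, apply Lemma~\ref{net} to $Z$ with parameter $100q$, making all choices by a fixed rule. At most $t(100q)^b$ of the sets $C_a$ meet the resulting net. For every other $a\in W_j$, we obtain $O(\ell)$ halfspaces containing $C_a$ whose intersection contains at most $|Z|/(100q)$ elements of $Z$. Attach these to $(a,Z)$ and call them halfspaces of \emph{level $j$}.

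Let $\cS^*$ be the scheme with partition $\cQ_J$ in which each part inherits the halfspaces of $\cS$ and all halfspaces attached to the parts containing it. Its width is at most $w+O(\ell^2)\le\lambda$, and its sets $D^*(y)$ satisfy $D^*(y)\subset D(y)$. By \eqref{chain},
\begin{align*}
\E\big[|D^*(y)|\cdot\mathbf 1_{y\text{ light}}\big]
&\le O\Big(\frac{\ell n}{m_J}\Big)+\sum_{j=0}^J\Big(t(100q)^b+\frac{\lambda n}{100q\,m_j}\Big)\\
&\le\Big(O(\ell)+\frac\lambda{50}\Big)\frac n{m_J}.
\end{align*}
Here we used $tq^b\le n/m_J$, which is the hypothesis $mq^{b+1}\le u$.

Let $Y'=\{y\in Y_0:|D^*(y)|\le\lambda n/m_J\}$. For large $u$, Markov's inequality shows that $y\notin Y'$ with probability at most $1/8$. Hence
\begin{equation}\label{half}
\Pr\big(|Y'|\ge|Y_0|/2\big)\ge3/4.
\end{equation}

\subp{Counting regions}
For $I\subset\{0,\dots,J\}$, let $\cS_I$ be the scheme with partition $\cQ_J$ that has only the halfspaces of $\cS$ and those with levels in $I$. A product of at most $d$ indicators involves at most $d$ levels. Comparing dimensions by Lemma~\ref{alg}(i) in each part of $\cQ_J$, we obtain
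\begin{equation}\label{levels}
\pi_{\cS^*}(m_J)\le\sum_{|I|\le d}\pi_{\cS_I}(m_J).
\end{equation}

Fix $I$ with $|I|\le d$. We build $\cS_I$ from $\cS$ by running through $j\in I\cup\{J\}$ in increasing order. At stage $j$ we first refine the partition to $\cQ_j$ and then, if $j\in I$, add the halfspaces of level $j$.

Suppose the random scheme $\mathcal T$ before stage $j$ satisfies $\E\,\pi_{\mathcal T}(m')\le A'(m')^d$ for some $m'\le m_j$. The refinement uses halfspaces already present in $\mathcal T$. Their indices come from at most $2m_j$ of the sets $R^i$, and these sets are independent of $\mathcal T$. By Lemma~\ref{alg}(ii), the refined scheme $\mathcal T'$ therefore satisfies
\[
\E\,\pi_{\mathcal T'}(m_j)\le\E\,\pi_{\mathcal T}(3m_j)\le3^dA'm_j^d.
\]
Level $j$ modifies at most $\lambda n/m_j$ indices in each part. By Lemma~\ref{alg}(iii), adding it costs a further factor $O(\lambda^{2d})$.

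There are at most $d+1$ stages, so $\E\,\pi_{\cS_I}(m_J)\le\ell^{O(1)}Am_J^d$. The sum in \eqref{levels} has $O(\ell^d)$ terms. Thus, with probability at least $1/2$, we have $\pi_{\cS^*}(m_J)\le\ell^{O(1)}Am_J^d$. By \eqref{half}, some outcome satisfies both this bound and $|Y'|\ge|Y_0|/2$. Restricting a scheme to a subset does not increase $\pi$, so the restriction of $\cS^*$ to $Y'$ is the required scheme. \qed

\section{Proof of Proposition~\ref{step}}\label{sec:step}

We may assume that $Z\ne\emptyset$. Let $\cH$ consist of the intersections of $X$ with closed Euclidean halfspaces. This system has dual VC-dimension at most $d$, and each $K_a\cap X$ is an intersection of its members. Let $b$ and $p$ be the constants of Lemmas~\ref{net} and~\ref{grid}, and put
\[
\kappa=\frac1{4b+4},\qquad\kappa'=\frac\kappa{p^d},\qquad q=r^4,\qquad L=\lceil b\log q\rceil.
\]
Then $q^{b+1}=v$, $s=r^{1/p^d}$ and $L=O(\log v)$. Below, $a$ ranges over the at most $m$ indices used by $Z$.

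\subp{Enclosing polyhedra}
Apply Lemma~\ref{net} to $Z$ with parameter $q$. At most $tq^b=m/q$ of the sets $K_a$ meet the net, and for these we put $P_a=\R^d$. For every other $a$ we obtain an intersection $P_a$ of at most $L$ closed halfspaces that contains $K_a\cap X$ and at most $|Z|/q$ elements of $Z$. Since $K_a$ is the convex hull of points of $X$, we have $K_a\subset P_a$.

The set $Z$ is finite and each $K_a$ is compact. So we may push the halfspaces slightly outwards and perturb them, keeping these properties, until their boundaries are distinct and in general position. Let $\Gamma$ be the set of these at most $mL$ hyperplanes. A hyperplane used to define $P_a$ has \emph{owner} $a$.

An element of $Z$ lies in at most $2m/q$ of the $P_a$ on average. Discard the elements that lie in more than $m/r^2$ of them. At most $2|Z|/r^2$ elements are discarded.

\subp{The first cutting}
By the cutting lemma, $\Delta$ can be partitioned into at most $(\log v)^{O(1)}r^d$ simplices, each crossed by at most $m/r$ members of $\Gamma$. Call such a simplex $\sigma$ a \emph{cell} if it contains a remaining element of $Z$, and fix one such element $x_\sigma$.

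A hyperplane with owner $a$ is \emph{active} in a cell $\sigma$ if it crosses $\sigma$ and $K_a$ meets $\sigma$. A vertex of the arrangement of $\Gamma$ is \emph{active} if it lies in a $d$-dimensional cell in which all its $d$ hyperplanes are active. We claim that the number $V$ of active vertices satisfies
\begin{equation}\label{vertices}
V=O\big(L^d(E(\Delta)+m^d/s)\big).
\end{equation}

Call an active vertex with owners $a_1,\dots,a_d$ \emph{good} if $\emptyset\ne\bigcap_iK_{a_i}\subset\Delta$, and \emph{bad} otherwise. At most $L^dE(\Delta)$ good vertices have distinct owners. The number of vertices with a repeated owner is $O(L^dm^{d-1})=O(L^dm^d/s)$. It remains to count the bad vertices.

Pad $\Gamma$ with dummy symbols to a set of size $M=\lceil mL\rceil$. Let $\eta$ be the probability that $d$ independent uniform elements of this set are the $d$ hyperplanes of a bad vertex. Choose elements $g_{i,\mu}$, for $i\in[d]$ and $\mu\in[p]$, independently and uniformly. By Jensen's inequality, applied once in each of the $d$ coordinates, the probability that all $p^d$ tuples $(g_{1,e_1},\dots,g_{d,e_d})$ define bad vertices is at least $\eta^{p^d}$.

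Suppose this happens. Let $\sigma_e$ be the cell containing the vertex indexed by $e$, let $x_e=x_{\sigma_e}$, and let $K_{i,\mu}=K_a$ for the owner $a$ of $g_{i,\mu}$. Condition (a) of Lemma~\ref{grid} holds because the vertices are active. The conclusion of that lemma fails because they are bad. So condition (b) fails: for some $e$, $i$ and $\mu\ne e_i$, either $g_{i,\mu}$ crosses $\sigma_e$ or $x_e\in K_{i,\mu}$.

Fix $e$, $i$ and $\mu\ne e_i$, and condition on values of $g_{1,e_1},\dots,g_{d,e_d}$ that define a bad vertex. This determines $\sigma_e$ and $x_e$, while $g_{i,\mu}$ remains uniform. At most $m/r$ hyperplanes cross $\sigma_e$. Since $x_e\in X$, at most $tL$ hyperplanes have an owner $a$ with $x_e\in K_a$. A union bound gives
\[
\eta^{p^d}\le dp^{d+1}\cdot\frac{m/r+tL}{M}\le\frac{2dp^{d+1}}r.
\]
Hence $\eta=O(1/s)$. There are at most $\eta M^d$ bad vertices, and \eqref{vertices} follows.

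\subp{The second cutting}
In each cell apply the cutting lemma to its active hyperplanes only, with $w=m/(rs)\ge1$. There are at most $sw$ of them. Leave the other simplices of the first cutting as they are. By \eqref{vertices}, the total number of simplices is at most
\[
(\log v)^{O(1)}\Big(r^ds^{d-1}+V\Big(\frac{rs}m\Big)^d\Big)\le(\log v)^{O(1)}(rs)^d\Big(\frac1s+\frac{E(\Delta)}{m^d}\Big).
\]

Finally, let $\tau$ be one of these simplices, contained in the cell $\sigma$, and fix a remaining element $x\in\tau$. Suppose that $a\in T(y)$ for some remaining $y\in\tau$. Then $y\in K_a\subset P_a$. At most $m/r^2$ indices $a$ satisfy $x\in P_a$. If $x\notin P_a$, then a hyperplane with owner $a$ crosses $\tau$, and it is active in $\sigma$ because $y\in K_a\cap\sigma$. This happens for at most $w$ indices. So the remaining elements in $\tau$ use at most $m/r^2+m/(rs)\le2m/(rs)$ indices. \qed

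\end{document}
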